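# Repeated sample splitting and sign counts for inference with arbitrary learners

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the variation of a hold-out estimate across random train/test splits suffices for valid inference, whichever algorithm is used for training. If at least half of the sample is used for training, the probability that $J$ random splits all overestimate their targets is asymptotically at most $1/(J+1)$. This yields tests and confidence intervals that need no standard error and no stability, locality, or convergence of the learner. The bound is attained at half splits, in both regular and degenerate problems, and it fails for every smaller training fraction. The proof constructs commuting reflections on general product spaces and extends Landau's tournament inequality to sample splitting.

## 1 Introduction

We establish the validity of an elementary way to do inference after machine learning. Split the sample in half at random 39 times. Each time, train on one half and estimate the parameter of interest on the other. Report

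$$[\ \texttt{smallest estimate},\ \ \texttt{largest estimate}\ ]. \tag{1}$$

This interval has asymptotic coverage of at least 95%. Similarly, a one-sided 5% test rejects when 19 random splits all give a positive estimate.

Our setting has $n$ independent observations. A learner uses the training observations to choose a predictor, a ranking, or a treatment rule, which is then evaluated on the test observations. We require that, given the training data, the hold-out estimate is asymptotically linear and satisfies Lyapunov's condition. This is the usual justification for inference from a single split. How the learner responds to its training data is unrestricted.

Whether the spread across splits can calibrate a test is an old question. Dietterich (1998) showed that treating the splits as independent leads to overrejection. Nadeau and Bengio (2003) proposed a widely used correction based on a heuristic value of the correlation between splits. Two difficulties have stood in the way of a general guarantee. First, this correlation depends on the learner and is hard to estimate (see also Bengio and Grandvalet, 2004). Second, the estimates from different splits need not be jointly normal, so even the exact variance does not restore the level (He and Yan, 2026). Both difficulties are most severe under the null hypotheses of greatest interest, such as no predictive power or no treatment effect heterogeneity, where the learner is fitting noise.

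We avoid both by counting signs. Our main result is that the probability of overestimation, given the data, is asymptotically dominated by a uniform random variable in the increasing convex order. Consequently, if $N$ out of $J$ estimates fall below the hypothesized value, then $(2N+1)/(J+1)$ is an asymptotically valid $p$-value, uniformly in $J$.

The guarantee is sharp in two respects. At half splits, the bound $P(N=0)\le 1/(J+1)+o(1)$ holds with equality for a family of learners that ranges from regular to fully degenerate. With a training fraction below one half, it fails even for the sample mean.

Robustness costs little when the learner happens to be stable. In that case, interval (1) is on average about 10% longer than the full-sample Wald interval and about 22% shorter than the interval from a single half split.

The results have limits. They are asymptotic, and we obtain no rate. They concern targets defined given the training data, not the average performance of an algorithm over training sets. We also do not know whether the factor 2 in the $p$-value is needed when $N\ge1$.

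### 1.1 Related literature

The closest papers are Fava (2025, 2026) and He and Yan (2026). Fava (2025) proves a central limit theorem for repeated splitting when the fitted model converges to some limit. Fava (2026) allows the standardized score to have no limit, under a mean-square stability condition and a locality condition that can fail for parametric learners. This weakens the stability requirements of Bayle et al. (2020) and Austern and Zhou (2025). He and Yan (2026) derive and simulate the non-normal limit for learners that use a fixed number of training moments. Guo and Shah (2025) calibrate by subsampling, which requires the joint law of the split statistics to stabilize.

These papers approximate the joint distribution across splits, and so must restrict the learner. We only bound one feature of that distribution, and the bound holds for all learners. In exchange, our procedure can be conservative where theirs are exact.

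Two existing approaches allow arbitrary learners. One merges single-split $p$-values using worst-case dependence bounds, for example by doubling their median (Meinshausen et al., 2009; DiCiccio et al., 2020; Chernozhukov et al., 2025). For stable learners, this gives longer intervals than a single split (Section 3.3). The other evaluates each observation with a model trained on earlier observations (Luedtke and van der Laan, 2016; Wager, 2025). It can be fully efficient, but it uses training sets of varying size and an ordering of the data. Both rely on within-split standard errors. Neither addresses whether the variation between splits is informative about sampling error.

Interval (1) goes back to the typical value theorem of Hartigan (1969) for subsample means of symmetric variables. Kuchibhotla et al. (2024) use the range of independent estimates, and Paul and Kuchibhotla (2026) study order statistics of a fixed number of resamples. Our estimates are dependent, the data need not be symmetric, and the resampling distribution need not be consistent.

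Our proof uses several known ideas. The counting argument is that of Landau (1953), which Barber et al. (2021) used for the jackknife+. The passage from convex order to a factor 2 follows Rüschendorf (1982) and Meng (1994). Lemma 3 is a Lindeberg argument in the style of Mossel et al. (2010), and the contraction argument in Lemma 2 is due to Bénilan and Crandall (1991). To our knowledge, the commuting reflections built from these tools and Theorems 1 and 2 are new.

### 1.2 Notation

We write $[n]=\{1,\dots,n\}$, $x_+=\max\{x,0\}$, and $X_{-D}=(X_i)_{i\notin D}$. The standard normal distribution function is $\Phi$, and $\|\cdot\|_p$ is the $L^p$ norm. All sample spaces are standard Borel, and all maps are measurable.

## 2 Inference based on sign counts

### 2.1 Setup and object of interest

The data $X=(X_1,\dots,X_n)$ have independent, not necessarily identically distributed, components. A component may be an entire cluster. A *split* consists of a test set $D$, uniformly distributed over the subsets of $[n]$ of size $\ell$, and a random seed $U$. The variables $X$, $D$, and $U$ are independent. The training information is $\mathcal T=\sigma(D,U,X_{-D})$.

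A split determines a $\mathcal T$-measurable target $\theta$ and an estimate $\hat\theta=\hat\theta(X,D,U)$. The distributions, the learner, and $\ell$ may all change with $n$.

**Example 1 (Treatment effect heterogeneity).** In a randomized experiment, the learner predicts individual effects from covariates. Let $\hat\theta$ be the test-sample covariance between the prediction and the inverse-probability-weighted outcome, and let $\theta$ be the population covariance. If the conditional average effect is constant, then $\theta=0$ for every training sample.

**Example 2 (Optimal treatment rules).** The learner chooses a rule, $\theta$ is its value, and $\hat\theta$ is an inverse-probability-weighted test average. Then $\theta\le\theta_0$, where $\theta_0$ is the value of an optimal rule. That rule need not be unique.

**Example 3 (Covariate adjustment).** In a randomized experiment, let $\hat\theta$ be the augmented inverse-probability-weighted estimate with learned outcome regressions. Then $\theta$ equals the average treatment effect $\theta_0$, whether or not the regressions converge.

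### 2.2 Implementation

Draw $J$ independent splits, with estimates $\hat\theta_j$ and targets $\theta_j$. Let $\hat\theta_{(1)}\le\dots\le\hat\theta_{(J)}$ be the ordered estimates. To test the hypothesis that $\theta\le\theta_0$ almost surely, compute

$$\hat p=\frac{1+2\,\#\{j:\hat\theta_j<\theta_0\}}{J+1}. \tag{2}$$

If $\theta=\theta_0$ for every training sample, choose an integer $k\ge0$ with $2(2k+1)/(J+1)\le\alpha$ and report

$$\mathcal I_{J,k}=\big[\hat\theta_{(k+1)},\ \hat\theta_{(J-k)}\big]. \tag{3}$$

Interval (1) is the case $J=39$, $k=0$. If we only know that $\theta\le\theta_0$, as in Example 2, then $\hat\theta_{(k+1)}$ is a lower confidence bound for $\theta_0$.

## 3 Theoretical properties

### 3.1 Asymptotic theory

We use two assumptions. The first is under the researcher's control.

**Assumption 1.** $\ell\le n/2$.

The second concerns a single split.

**Assumption 2.** There are a $\mathcal T$-measurable $\sigma>0$ and variables $h_i=h_i(X_i;D,U,X_{-D})$, $i\in D$, with $E(h_i\mid\mathcal T)=0$, such that

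1. $(\hat\theta-\theta)/\sigma=\sum_{i\in D}h_i+o_P(1)$;
2. $\sum_{i\in D}E(h_i^2\mid\mathcal T)=1$ with probability tending to one;
3. $\sum_{i\in D}E(|h_i|^3\mid\mathcal T)=o_P(1)$.

Suppose that the data are iid and $\hat\theta$ is the test average of a learned score with positive variance. Then Assumption 2 holds if the standardized third absolute moment of that score is $o_P(\sqrt\ell)$. The scale $\sigma$ may be random and may vanish at any rate. Nothing relates the scores learned from different training samples.

Let $R=P(\hat\theta\ge\theta\mid X)$ be the fraction of all splits that overestimate. Define

$$\omega_n=\sup_g\Big\{E\big[g(X)(2R-1)\big]-Eg(X)\,\big(1-Eg(X)\big)\Big\},$$

where $g$ ranges over functions with values in $[0,1]$. Taking $g=0$ shows that $\omega_n\ge0$.

**Theorem 1.** *Under Assumptions 1 and 2, $\omega_n\to0$. Moreover, for all $t\in[0,1]$,*

$$E(R-t)_+\le\frac{(1-t)^2}{2}+\frac{\omega_n}{2}. \tag{4}$$

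The first term on the right of (4) is the value for a uniform random variable.

A special case explains the bound. Suppose that the observations are symmetric about zero and that each enters $D$ by a fair coin toss. Suppose also that $\hat\theta-\theta$ changes sign when the test observations are negated. Negating them produces a second sample $\tilde X$. Given the observations up to sign, $X$ and $\tilde X$ are independent and identically distributed. Hence, if $P(X\in A)=a$, both samples lie in $A$ with probability at least $a^2$. On that event the positive and negative signs cancel in expectation, so

$$E\big[1\{X\in A\}\operatorname{sign}(\hat\theta-\theta)\big]\le a-a^2.$$

In general, no transformation of the data negates every score that a learner might choose. Nor can we replace the data by Gaussian variables, since the learner may react to single observations or rare coincidences. The proof therefore reflects functions of the data. For each block of observations, we project onto the functions that depend on the block only through small increments, and we reflect only this part. The main step is to show that the operators for different blocks commute. Their average over splits is then positive semidefinite, which gives the term $a^2$.

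Let $N=\#\{j\le J:\hat\theta_j<\theta_j\}$.

**Theorem 2.** *Under Assumptions 1 and 2, for all integers $J\ge1$ and $k\ge0$,*

$$P(N\le k)\le\frac{2k+1}{J+1}+\frac{J\,\omega_n}{2k+2}.$$

*In particular, $\limsup_nP(N=0)\le1/(J+1)$ for fixed $J$.*

**Corollary 1.** *Let Assumptions 1 and 2 hold, and fix $\alpha\in(0,1)$.*

*(i) If $\theta\le\theta_0$ almost surely, then $\limsup_n\sup_JP(\hat p\le\alpha)\le\alpha$.*

*(ii) If $\theta=\theta_0$ almost surely, then $\liminf_nP(\theta_0\in\mathcal I_{J,k})\ge1-\alpha$, uniformly over $(J,k)$ with $2(2k+1)/(J+1)\le\alpha$.*

### 3.2 The bound and the training fraction are sharp

**Theorem 3.** *Let the $X_i\in\mathbb R^d$ be iid from a fixed distribution with mean zero, identity covariance, and finite third moments. Write $\bar X_D$ and $\bar X_{-D}$ for the test and training means, and fix $J$.*

*(i) Let $\ell=n/2$ and $\hat\theta=(\beta_n+A_n\bar X_{-D})'\bar X_D$, where $A_n$ is symmetric and $(\beta_n,A_n)\ne0$ is an arbitrary deterministic sequence. Then Assumption 2 holds with $\theta=0$, and $N$ converges in distribution to the uniform law on $\{0,\dots,J\}$.*

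*(ii) Let $d=1$, $\hat\theta=\bar X_D$, $\theta=0$, and $\ell/n\to\lambda\in(1/2,1)$. Then Assumption 2 holds, but $\lim_nP(N=0)>1/(J+1)$ for every $J\ge2$.*

Part (i) includes fixed scores ($A_n=0$), scores learned entirely from noise ($\beta_n=0$), and every transition between them. The case $\beta_n=0$, $A_n=I$ is the numerator of the cross U-statistic of Kim and Ramdas (2024). At half splits, 19 is therefore exactly the number of unanimous splits needed for a 5% test.

### 3.3 Choosing $J$

To compare lengths, consider a stable learner. Suppose that the data are iid, $\ell=n/2$, and

$$\hat\theta-\theta_0=\frac1\ell\sum_{i\in D}f(X_i)+o_P(n^{-1/2})$$

for a fixed $f$ with mean zero and variance $v^2\in(0,\infty)$. Applying (9) in the Appendix to $f(X_i)$ gives

$$\big(\sqrt n(\hat\theta_j-\theta_0)/v\big)_{j\le J}\overset d\to(Z-\xi_j)_{j\le J}, \tag{5}$$

where $Z,\xi_1,\dots,\xi_J$ are independent standard normals. Thus $\mathcal I_{J,0}$ has limiting coverage exactly $1-2/(J+1)$. Its length, in units of $v/\sqrt n$, converges in distribution to the range of $J$ standard normals.

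**Table 1.** Mean of the limiting length, in units of $v/\sqrt n$

| Coverage | Range, $k=0$ | (3) as $J\to\infty$ | Single split | Doubled median | Full sample |
|---|---|---|---|---|---|
| 90% | 3.69 ($J=19$) | 3.92 | 4.65 | 5.54 | 3.29 |
| 95% | 4.30 ($J=39$) | 4.48 | 5.54 | 6.34 | 3.92 |
| 99% | 5.49 ($J=199$) | 5.61 | 7.29 | 7.94 | 5.15 |

*Notes:* With $z_u=\Phi^{-1}(1-u)$, the last four columns are $2z_{\alpha/4}$, $2\sqrt2z_{\alpha/2}$, $2\sqrt2z_{\alpha/4}$, and $2z_{\alpha/2}$. For (3) we use the largest admissible $k$.

The range is slightly shorter on average than the interval with large $J$. A large $J$ has the advantage of removing the dependence on the particular splits drawn.

**Remark 1.** At half splits, the corrected resampled $t$-statistic of Nadeau and Bengio (2003) is $(\bar\theta-\theta_0)/(s\sqrt{1+1/J})$, where $\bar\theta$ and $s$ are the mean and standard deviation of the $\hat\theta_j$. Under (5), it has a $t_{J-1}$ limit, by the argument for estimates with a common Gaussian component in Chernozhukov et al. (2018, Theorem 2). This does not extend to unstable learners. In Theorem 3(i) with $d=1$, $\beta_n=0$, and $A_n=1$, the statistic converges to $(Z^2-1)/\sqrt2$ as $n\to\infty$ and then $J\to\infty$. Its one-sided 5% and 1% tests have limiting rejection probabilities of 6.8% and 3.8%. The unanimity test is asymptotically exact in the same example.

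## 4 Recommendations for practice

**When to use sign counts.** The method is useful when the learner may be fitting noise, when it is a black box, or when a standard error is hard to obtain. It can be very conservative if the learner injects substantial randomness of its own, because the estimates are then nearly independent across splits.

**How to split.** We recommend independent half splits, with one estimate per split. Larger training fractions remain valid but lengthen the interval for stable learners. The theory does not cover counting the folds of one partition as separate splits.

**How to interpret a rejection.** A rejection is evidence against the hypothesis that $\theta\le\theta_0$ for almost every training sample. When $\theta$ varies with the training sample, it does not establish that $E\theta>\theta_0$.

# Appendix

## A An inequality for block splits

We first prove a version of Theorem 1 in which a fixed number of blocks are assigned to the test set independently.

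**Proposition 1.** *Fix $K\ge1$, $q\in[0,1/2]$, and a finite sum $\psi(w)=\sum_mc_m\sin(t_mw)$ with $|\psi|\le1$. For each $n$, let $I_1,\dots,I_K$ be disjoint subsets of $[n]$, and let $g_n$ be a function of $X$ with values in $[0,1]$. For $B\subseteq[K]$, put $I_B=\bigcup_{b\in B}I_b$ and $W_B=\sum_{i\in I_B}h_{i,B}$, where $h_{i,B}$ is a function of $(X_i,X_{-I_B})$. Suppose that, conditionally on $X_{-I_B}$,*

$$Eh_{i,B}=0,\qquad\sum_{i\in I_B}Eh_{i,B}^2\le1,\qquad\sum_{i\in I_B}E|h_{i,B}|^3\le\varepsilon_n$$

*almost surely, for constants $\varepsilon_n\to0$. Let $B$ be independent of $X$ and contain each $b\in[K]$ independently with probability $q$. Then*

$$\limsup_n\big\{E[g_n\psi(W_B)]-Eg_n\,(1-Eg_n)\big\}\le0.$$

### A.1 Preliminaries

**Operators.** Let $E_i$ integrate out $X_i$, and put $\nabla_i=\mathrm{Id}-E_i$. For $I\subseteq[n]$, the orthogonal projection onto Hoeffding degree $k$ in the coordinates $I$ is

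$$P_{I,k}=\sum_{S\subseteq I,\,|S|=k}\ \prod_{i\in S}\nabla_i\prod_{i\in I\setminus S}E_i.$$

We use the following theorem of Bourgain (1980); see also Kwapień (2010). For each $k$ there is a constant $C_k$, independent of $|I|$ and of the distributions, such that

$$\|P_{I,k}u\|_4\le C_k\|u\|_4. \tag{6}$$

Coordinates outside $I$ are handled by Fubini's theorem. Unequal distributions are covered by writing each $X_i$ as a function of a uniform variable.

For $r\in[-1,1]$, define

$$\Gamma_b(r)=\prod_{i\in I_b}(E_i+r\nabla_i)=\sum_kr^kP_{I_b,k}.$$

These are commuting self-adjoint contractions of $L^2$ that fix constants. For $r\ge0$ they are Markov operators. For $r<0$ they do not preserve positivity in general.

Let $u^{(i)}$ denote $u$ with $X_i$ replaced by an independent copy, and set

$$\mathcal E_b(u)=\sum_{i\in I_b}E\big(u-u^{(i)}\big)^4\in[0,\infty].$$

Jensen's inequality and the triangle inequality give

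$$\|\nabla_iu\|_4\le\|u-u^{(i)}\|_4\le2\|\nabla_iu\|_4. \tag{7}$$

**The limit space.** Fix a free ultrafilter on $\mathbb N$ along which the upper limit in Proposition 1 is attained. In the rest of Appendix A, $\lim$ denotes the limit along this ultrafilter.

Let $\mathcal H$ be the ultraproduct of the real $L^2$ spaces. Its elements are $L^2$-bounded sequences $u=(u_n)$, where two sequences are identified if $\lim\|u_n-v_n\|_2=0$. It is a Hilbert space with inner product $\langle u,v\rangle=\lim Eu_nv_n$. Uniformly bounded linear operators act on it term by term, as do Lipschitz functions of the values.

Let $\mathcal C$ consist of the elements that have a representative with values in $[0,1]$. Let $\mathcal G_b^0$ be the linear subspace of elements that have a representative with $\lim\mathcal E_b(u_n)=0$. Let $\mathcal G_b$ be its closure, and let $\Pi_b$ be the orthogonal projection onto $\mathcal G_b$.

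### A.2 Auxiliary lemmas

**Lemma 1.** *$\Pi_b1=1$ and $\Pi_b\mathcal C\subseteq\mathcal C$.*

*Proof.* Constants belong to $\mathcal G_b^0$. The map $\chi(x)=\min\{x_+,1\}$ is 1-Lipschitz. It therefore does not increase $\mathcal E_b$, and it maps $\mathcal G_b$ into itself. If $u\in\mathcal C$, then

$$\|u-\chi(\Pi_bu)\|=\|\chi(u)-\chi(\Pi_bu)\|\le\|u-\Pi_bu\|.$$

The nearest point of $\mathcal G_b$ is unique, so $\Pi_bu=\chi(\Pi_bu)\in\mathcal C$. ∎

**Lemma 2.** *For all $b,c\in[K]$ and $|r|<1$, the projection $\Pi_b$ commutes with $\Gamma_c(r)$ and with $\Pi_c$.*

*Proof.* A bounded self-adjoint operator commutes with $\Pi_b$ if it maps $\mathcal G_b^0$ into $\mathcal G_b$.

**Step 1: the operators $\Gamma_c(r)$.** The projection $P_{I_c,k}$ commutes with every $\nabla_i$. By (6) and (7),

$$\mathcal E_b(P_{I_c,k}u_n)\le16\,C_k^4\,\mathcal E_b(u_n). \tag{8}$$

Hence $P_{I_c,k}$ commutes with $\Pi_b$. So does $\Gamma_c(r)$, because its distance in operator norm from $\sum_{k\le d}r^kP_{I_c,k}$ is at most $|r|^{d+1}$.

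**Step 2: a nonlinear contraction.** Fix $n$ and $\lambda>0$. For a square-integrable function $w$ of the coordinates in $I_c$, let $M_\lambda w$ minimize

$$E(v-w)^2+\lambda\mathcal E_c(v)$$

over such functions $v$. The minimizer exists and is unique, because $\mathcal E_c$ is convex, is lower semicontinuous by Fatou's lemma, and vanishes at zero. We claim that

$$\|M_\lambda w-M_\lambda w'\|_p\le\|w-w'\|_p\qquad\text{for }p=2,4.$$

Write $v=M_\lambda w$, $v'=M_\lambda w'$, and $\delta=v-v'$. Let $\tau$ be nondecreasing and 1-Lipschitz with $\tau(0)=0$. For $s\in(0,1]$, put $v_s=v-s\tau(\delta)$ and $v_s'=v'+s\tau(\delta)$.

If resampling $X_i$ changes $(v,v')$ by $(x,y)$, it changes $(v_s,v_s')$ by

$$\big((1-\kappa)x+\kappa y,\ \kappa x+(1-\kappa)y\big)$$

for some $\kappa\in[0,1]$. Convexity of the fourth power gives $\mathcal E_c(v_s)+\mathcal E_c(v_s')\le\mathcal E_c(v)+\mathcal E_c(v')$. The optimality of $v$ and $v'$ then implies

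$$E(v_s-w)^2+E(v_s'-w')^2\ge E(v-w)^2+E(v'-w')^2.$$

Letting $s\downarrow0$ yields $E[\tau(\delta)\delta]\le E[\tau(\delta)(w-w')]$.

The choice $\tau(x)=x$ proves the claim for $p=2$. For $p=4$, let $\delta_m$ be $\delta$ truncated to $[-m,m]$, and take $\tau(\delta)=\delta_m^3/(3m^2)$. Hölder's inequality gives

$$E\delta_m^4\le E\delta_m^3\delta\le\|\delta_m\|_4^3\,\|w-w'\|_4.$$

Letting $m\to\infty$ proves the claim.

For a function $u_n$ of all coordinates, apply $M_\lambda$ with $X_{-I_c}$ held fixed. The result is measurable because $M_\lambda$ is Lipschitz on $L^2$. It minimizes $\|v-u_n\|_2^2+\lambda\mathcal E_c(v)$ over all $v$, and its $L^2$ norm is at most $\|u_n\|_2$.

Let $b\ne c$ and $i\in I_b$. Apply the claim with $p=4$ to the two sections of $u_n$ before and after resampling $X_i$. Integrating and summing over $i$ gives

$$\mathcal E_b(M_\lambda u_n)\le\mathcal E_b(u_n).$$

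**Step 3: the projections $\Pi_c$.** Let $b\ne c$, and let $u\in\mathcal G_b^0$ be represented with $\lim\mathcal E_b(u_n)=0$. Given $\eta>0$, choose $z\in\mathcal G_c^0$ with $\|z-\Pi_cu\|\le\eta$. Represent it so that $e_n=\mathcal E_c(z_n)$ is finite and $\lim e_n=0$.

Put $\lambda_n=(e_n+1/n)^{-1/2}$ and $v_n=M_{\lambda_n}u_n$. Then $\lim\lambda_n=\infty$, $\lim\lambda_ne_n=0$, and

$$\|v_n-u_n\|_2^2+\lambda_n\mathcal E_c(v_n)\le\|z_n-u_n\|_2^2+\lambda_ne_n.$$

It follows that $v\in\mathcal G_c^0$ and $\|v-u\|\le\|z-u\|$. By Pythagoras' theorem, $\|v-\Pi_cu\|\le\|z-\Pi_cu\|\le\eta$. By Step 2, $v$ also belongs to $\mathcal G_b^0$. Since $\eta$ is arbitrary, $\Pi_cu\in\mathcal G_b$. ∎

**Lemma 3.** *If $u\in\mathcal C\cap\mathcal G_b$ and $\rho\in[0,1)$, then $\Gamma_b(-\rho)u\in\mathcal C$.*

*Proof.* Let $\varrho(x)$ be the distance from $x$ to $[0,1]$. Let $F$ vanish on $[0,1]$ and satisfy $F''=\min\{\varrho,1\}$. Then $F''$ is 1-Lipschitz, $|F'(x)|\le|x|$, and $F\ge\min\{\varrho^2,\varrho^3\}/6$.

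The functional $\Psi(v)=\lim EF(v_n)$ is therefore well defined and continuous on $\mathcal H$. Since $\varrho^2\le\eta^2+6F/\eta$ for $\eta\in(0,1]$, we have $\Psi(v)=0$ if and only if $v\in\mathcal C$.

Fix $n$, and let $v$ have Hoeffding degree at most $d$ in $I_b$. Label the elements of $I_b$ as $1,2,\dots$, and define $w_0=v$ and $w_i=(E_i-\nabla_i)w_{i-1}$. The last of these functions is $\Gamma_b(-1)v$.

With $Y_i=E_iw_{i-1}$ and $\Delta_i=\nabla_iw_{i-1}$, we have $w_{i-1}=Y_i+\Delta_i$ and $w_i=Y_i-\Delta_i$. Expand $F$ around $Y_i$. The first-order terms have mean zero, and the second-order terms cancel. Hence

$$\big|EF(\Gamma_b(-1)v)-EF(v)\big|\le\frac13\sum_iE|\Delta_i|^3\le\frac13\Big(\sum_iE\Delta_i^2\Big)^{1/2}\Big(\sum_iE\Delta_i^4\Big)^{1/2}.$$

Moreover,

$$\Delta_i=\sum_{k\le d}(-1)^kP_{\{1,\dots,i-1\},k}\,\nabla_iv.$$

Orthogonality gives $\sum_iE\Delta_i^2=\sum_i\|\nabla_iv\|_2^2\le d\|v\|_2^2$. By (6) and (7), $\sum_iE\Delta_i^4\le(\sum_{k\le d}C_k)^4\,\mathcal E_b(v)$.

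For $u\in\mathcal G_b^0$, apply these bounds to $v=\sum_{k\le d}\rho^kP_{I_b,k}u_n$. By (8), the error has limit zero. Letting $d\to\infty$ gives

$$\Psi(\Gamma_b(-\rho)u)=\Psi(\Gamma_b(\rho)u).$$

This identity extends to $\mathcal G_b$ by continuity. If also $u\in\mathcal C$, its right side is zero, because $\Gamma_b(\rho)$ is a Markov operator. ∎

**Lemma 4.** *Fix $B\subseteq[K]$, and let $y_B\in\mathcal H$ be represented by $\psi(W_B)$. Then $y_B\in\mathcal G_b$ for all $b\in B$. For $\rho\in[0,1)$,*

$$\Big\|y_B+\prod_{b\in B}\Gamma_b(-\rho)\,y_B\Big\|\le C_\psi\sqrt{1-\rho},\qquad C_\psi=\sqrt2\sum_m|c_mt_m|.$$

*Proof.* Let $L$ be the Lipschitz constant of $\psi$. For $i\in I_B$, resampling $X_i$ changes only the term $h_{i,B}$ of $W_B$. Since $|\psi(x)-\psi(y)|^4\le2L^3|x-y|^3$, we get $\mathcal E_b(\psi(W_B))\le16L^3\varepsilon_n$ for $b\in B$. This proves the first claim.

For the second, condition on $X_{-I_B}$. Write $\Gamma=\prod_{b\in B}\Gamma_b(-\rho)$, $\zeta=\exp(\mathrm itW_B)$, and $s_i=Eh_{i,B}^2$. Let $\phi_i$ be the characteristic function of $h_{i,B}$. By independence,

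$$E[\zeta\,\Gamma\zeta]=\prod_{i\in I_B}\big\{(1+\rho)\phi_i(t)^2-\rho\,\phi_i(2t)\big\}.$$

Each factor has modulus at most one, because $E_i-\rho\nabla_i$ is a contraction. By Taylor's theorem and $s_i^2\le s_i^{3/2}\le E|h_{i,B}|^3$, each factor equals

$$\exp\{-(1-\rho)t^2s_i\}+O(E|h_{i,B}|^3),$$

with a constant that depends only on $t$. Therefore,

$$E|\Gamma\zeta-\bar\zeta|^2\le2-2\operatorname{Re}E[\zeta\,\Gamma\zeta]\le2(1-\rho)t^2+O(\varepsilon_n).$$

The imaginary part of $\Gamma\zeta-\bar\zeta$ is $\Gamma\sin(tW_B)+\sin(tW_B)$. Integrating over $X_{-I_B}$ and summing over the terms of $\psi$ completes the proof. ∎

### A.3 Proof of Proposition 1

Fix $\rho\in[0,1)$, and define the reflections

$$Q_b=\Gamma_b(-\rho)\,\Pi_b,\qquad Q_B=\prod_{b\in B}Q_b.$$

By Lemma 2, the $Q_b$ are commuting self-adjoint contractions. By Lemmas 1 and 3, they fix constants and map $\mathcal C$ into itself. By Lemmas 2 and 4, $\|y_B+Q_By_B\|\le C_\psi\sqrt{1-\rho}$.

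Let $g=(g_n)$ and $a=\langle g,1\rangle$. For fixed $B$, the element $Q_Bg$ has a representative $(\tilde g_n)$ with values in $[0,1]$ and $\lim E\tilde g_n=a$. Since $|x-y|\le x+y-2xy$ on $[0,1]^2$,

$$\begin{aligned}\langle g,y_B\rangle&=\tfrac12\langle g-Q_Bg,y_B\rangle+\tfrac12\langle g,y_B+Q_By_B\rangle\\&\le\tfrac12\lim E|g_n-\tilde g_n|+\tfrac12C_\psi\sqrt{1-\rho}\\&\le a-\langle g,Q_Bg\rangle+\tfrac12C_\psi\sqrt{1-\rho}.\end{aligned}$$

The average of $Q_B$ over the random set $B$ is

$$\bar Q=\prod_{b=1}^K\big\{(1-q)\,\mathrm{Id}+qQ_b\big\}.$$

Each factor is positive semidefinite because $q\le1/2$. The factors commute, so $\bar Q$ is positive semidefinite. Since $\bar Q1=1$,

$$\langle g,\bar Qg\rangle=a^2+\langle g-a,\bar Q(g-a)\rangle\ge a^2.$$

Averaging over $B$ gives $\lim E[g_n\psi(W_B)]\le a-a^2+\frac12C_\psi\sqrt{1-\rho}$. Let $\rho\uparrow1$. ∎

## B Proofs of the main results

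### B.1 Proof of Theorem 1

Let $g_n$ be any sequence of functions with values in $[0,1]$, and put $a_n=Eg_n$. To prove $\omega_n\to0$, it suffices to show that

$$\limsup_n\big\{E[g_n(2R-1)]-a_n(1-a_n)\big\}\le0.$$

**Step 1: smoothing the sign.** Choose $\varepsilon_n\to0$ such that, with probability tending to one, the conditional variances in Assumption 2 sum to one and the conditional third moments sum to at most $\varepsilon_n$. Set all $h_i=0$ outside this $\mathcal T$-measurable event, and let $W=\sum_{i\in D}h_i$.

On the event, the third moments sum to at least $\ell^{-1/2}$, so $\ell\to\infty$. Lyapunov's theorem, applied conditionally, gives $W\overset d\to Z\sim N(0,1)$. Hence $2\cdot1\{\hat\theta\ge\theta\}-1=\operatorname{sign}(W)$ with probability tending to one.

Fejér means of an odd square wave are finite sine sums bounded by one. By taking a large period and then a large order, we can make $E|\psi(Z)-\operatorname{sign}(Z)|$ arbitrarily small. It therefore suffices to prove that, for each $\psi$ as in Proposition 1,

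$$\limsup_n\big\{E[g_n\psi(W)]-a_n(1-a_n)\big\}\le0.$$

**Step 2: coupling with a block split.** Fix $K$ and $\delta\in(0,1)$. Independently of $(X,U)$, draw disjoint blocks $I_1,\dots,I_K$ of size $\lfloor2\ell/K\rfloor$ uniformly at random. Assumption 1 ensures that they fit in $[n]$. Independently draw $B$ with $q=(1-\delta)/2$.

On the event $\mathcal A=\{|I_B|\le\ell\}$, form $D$ by adding $\ell-|I_B|$ uniformly chosen indices to $I_B$. Otherwise, draw $D$ uniformly. Let $V$ be the independent auxiliary variable used for these draws.

Then $D$ has the required distribution. On $\mathcal A$, given $D$ and $|I_B|$, the set $I_B$ is a uniform subset of $D$. Put $W'=1_{\mathcal A}\sum_{i\in I_B}h_i$. The $h_i$ are conditionally independent and centered, so

$$E[1_{\mathcal A}(W-W')^2]\le E(1-|I_B|/\ell)_+.$$

The ratio $|I_B|/\ell$ is at most $2|B|/K$ and converges to it. The latter has mean $1-\delta$ and variance at most $1/K$. With $L$ the Lipschitz constant of $\psi$, we obtain

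$$\limsup_nE|\psi(W)-\psi(W')|\le L\big(\delta+K^{-1/2}\big)^{1/2}+\frac{2}{K\delta^2}.$$

**Step 3: applying Proposition 1.** For each $n$, fix a value of $(I_1,\dots,I_K,V,U)$ at which the conditional mean of $g_n\psi(W')$ is at least its unconditional mean. The pair $(X,B)$ is independent of these variables.

For each value of $B$, either $W'=0$, or $W'$ is a sum over $I_B$ whose $i$th term depends only on $X_i$ and $X_{-D}$, with $D\supseteq I_B$. Proposition 1 thus applies and gives

$$\limsup_n\big\{E[g_n\psi(W')]-a_n(1-a_n)\big\}\le0.$$

Combine this with Step 2, let $K\to\infty$, and then let $\delta\to0$. This proves $\omega_n\to0$.

**Step 4: inequality (4).** Take $g=1\{R>t\}$ and $a=Eg$. The definition of $\omega_n$ gives $E[gR]\le a-a^2/2+\omega_n/2$. Hence

$$E(R-t)_+\le a(1-t)-\frac{a^2}2+\frac{\omega_n}2\le\frac{(1-t)^2}2+\frac{\omega_n}2.\qquad∎$$

### B.2 Proof of Theorem 2

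We may assume $2k+1\le J$, since otherwise the bound is at least one. Given $X$, the count $J-N$ is binomial with parameters $J$ and $R$. Define

$$\varphi(r)=\sum_{m=0}^J\frac{(2k+1-m)_+}{k+1}\binom Jm(1-r)^mr^{J-m}.$$

The coefficient is at least one for $m\le k$, so $P(N\le k)\le E\varphi(R)$.

The function $\varphi$ is the Bernstein polynomial of a nondecreasing convex sequence. It is therefore nondecreasing and convex, with $\varphi(0)=0$ and $\varphi'(1)=J/(k+1)$. Write

$$\varphi(r)=\varphi'(0)\,r+\int_0^1(r-t)_+\,\varphi''(t)\,dt.$$

Applying (4) to both terms gives

$$E\varphi(R)\le\int_0^1\varphi(r)\,dr+\frac{\omega_n}2\,\varphi'(1).$$

Each binomial probability integrates to $1/(J+1)$, so the integral equals $(2k+1)/(J+1)$. ∎

### B.3 Proof of Corollary 1

(i) Let $k=\lfloor(\alpha(J+1)-1)/2\rfloor$. If $k<0$, the test never rejects. Otherwise, $\hat p\le\alpha$ implies $N\le k$, because $\theta_j\le\theta_0$. Moreover,

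$$2k+2\ge\max\{2,\alpha J-1\}\ge2\alpha J/3.$$

Theorem 2 gives $P(\hat p\le\alpha)\le\alpha+3\omega_n/(2\alpha)$ for every $J$.

(ii) If $\hat\theta_{(k+1)}>\theta_0$, then $\hat p\le\alpha/2$. Apply (i) at level $\alpha/2$, once to $\hat\theta$ and once to $-\hat\theta$. ∎

### B.4 Proof of Theorem 3

(i) Let $s_{ij}=1$ if observation $i$ is in the $j$th training set, and $s_{ij}=-1$ otherwise. Put

$$Z_n=n^{-1/2}\sum_iX_i,\qquad\xi_{nj}=n^{-1/2}\sum_is_{ij}X_i.$$

We have $\sum_is_{ij}=0$, and $n^{-1}\sum_is_{ij}s_{ij'}\to0$ in probability for $j\ne j'$. The Lindeberg–Feller theorem, applied conditionally on the splits, gives

$$(Z_n,\xi_{n1},\dots,\xi_{nJ})\overset d\to(Z,\xi_1,\dots,\xi_J), \tag{9}$$

where the limits are independent $N(0,I_d)$ vectors. This step uses only second moments.

The training and test means are $(Z_n+\xi_{nj})/\sqrt n$ and $(Z_n-\xi_{nj})/\sqrt n$. By the symmetry of $A_n$,

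$$n\hat\theta_j=G_n(Z_n)-G_n(\xi_{nj}),\qquad G_n(z)=\sqrt n\,\beta_n'z+z'A_nz.$$

Positive rescaling does not affect signs, so normalize $(\sqrt n\beta_n,A_n)$ to have norm one. Every subsequence has a further subsequence along which it converges to some $(\beta,A)\ne0$. The limit polynomial $G$ is nonconstant, so $G(Z),G(\xi_1),\dots,G(\xi_J)$ are iid and have no atoms. The rank of $G(Z)$ among them is uniform, which gives the limit law of $N$.

Along the same subsequence, $\sqrt n(\beta_n+A_n\bar X_{-D})$ converges in distribution to $\beta+A(Z+\xi_1)$, which is almost surely nonzero. Thus, with probability tending to one, the learned score is a nonzero linear function of $X_i$. Its standardized third absolute moment is at most $E|X_1|^3$, so Assumption 2 holds.

(ii) Assumption 2 is immediate. Since $|D_j\cap D_{j'}|/\ell\to\lambda$ in probability, the variables $\sqrt\ell\,\hat\theta_j$ converge jointly to $\sqrt\lambda\,Z+\sqrt{1-\lambda}\,\xi_j$. With $\kappa=\sqrt{\lambda/(1-\lambda)}>1$,

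$$P(N=0)\to E\,\Phi(\kappa Z)^J=\tfrac12E\big[\Phi(\kappa|Z|)^J+\{1-\Phi(\kappa|Z|)\}^J\big].$$

For $J\ge2$, the function $x^J+(1-x)^J$ is strictly increasing on $[1/2,1]$. The limit is therefore strictly increasing in $\kappa$, and it equals $1/(J+1)$ at $\kappa=1$. ∎
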